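# Limit theorems for nonlinear functionals of arbitrary stationary infinitely divisible processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Breuer–Major theorem for every stationary infinitely divisible process. A square integrable function of rank $k$ satisfies the central limit theorem as soon as a correlation coefficient, computed from the bivariate Lévy triplets, has integrable $k$th power. No regeneration, mixing rate, moving average form or higher moment is needed. When the correlations decay too slowly, the limit is a Wick power of the limit of the linear functionals, which extends the theorem of Dobrushin, Major and Taqqu. For function-indexed empirical processes of an arbitrary mixing Poisson stream, we obtain a dichotomy at every order of the chaos expansion. Either the remainder satisfies Donsker's theorem, or it reduces uniformly to its first term, on an explicit scale that may be much smaller than the standard deviation.

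## 1. Introduction

The processes studied in this paper have the form

$$X(t)=c+\int_{E_0}U_tg\,dM+\int_E\kappa\circ\theta_t\,\big(d\eta-\mathbf 1_{\{|\kappa\circ\theta_t|\le1\}}\,d\mu\big),\qquad t\in\mathbb R. \tag{1.1}$$

The following assumption is in force throughout.

**Assumption 1.**

(i) $(E_0,\mu_0)$ and $(E,\mu)$ are nonatomic $\sigma$-finite standard Borel measure spaces. $M$ is a Gaussian white noise on $(E_0,\mu_0)$, and $\eta$ is an independent Poisson process on $E$ with intensity $\mu$.

(ii) $(U_t)$ is a strongly continuous orthogonal group on $L^2(\mu_0)$, and $(\theta_t)$ is a jointly measurable flow on $E$ that preserves $\mu$.

(iii) $c\in\mathbb R^d$, $g=(g_1,\dots,g_d)\in L^2(\mu_0)^d$, and $\kappa:E\to\mathbb R^d$ satisfies $\int1\wedge|\kappa|^2\,d\mu<\infty$.

Every real stationary infinitely divisible process that is continuous in probability has such a representation [18, 13]. Allowing $d>1$ covers functions of several lags. Three special cases are useful to keep in mind.

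- If $\kappa=0$, then $X$ is a general stationary Gaussian process.
- The processes $X(t)=\eta(\theta_t^{-1}A)$, with $\mu(A)<\infty$, are those with Poisson marginals.
- The infinite source Poisson process has sessions arriving at rate $\lambda$, with lengths and transmission rates distributed as $(Y,W)$. Here $\mu=\lambda\,\mathrm{Leb}\times\mathbb P_{(Y,W)}$, $\theta_t(s,y,w)=(s-t,y,w)$ and $\kappa=w\mathbf 1_{\{s\le0<s+y\}}$.

Our subject is the fluctuation of $\int_0^T\phi(X(s))\,ds$ for large $T$. In the Gaussian case it is governed by the correlation $r$ and the Hermite rank $k$ of $\phi$. The limit is Brownian if $r\in L^k$ (Breuer and Major [5], Arcones [1]). It is a Hermite process if $r$ is regularly varying with index $-D\in(-1/k,0)$ (Dobrushin and Major [8], Taqqu [31]). Dehling and Taqqu [7] made the latter result uniform in $\phi$.

Outside the Gaussian case, results have been obtained model by model. Roueff, Samorodnitsky and Soulier [27] treated bounded functionals of the infinite source process with infinite variance sessions. Using regeneration at idle periods, they found a stable limit. Surgailis [30] studied nonlinear functions of random grain models through Charlier expansions. Kong and Wang [14] proved a functional Breuer–Major theorem for regular functions of Poisson moving averages with polynomially decaying kernels; see Ho and Hsing [9] for linear sequences. Bai [3] treated one multiple integral over a conservative flow, under a uniform asymptotic condition on the transfer operator.

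We show that such structural assumptions can be dispensed with. Theorem 4 is the Breuer–Major theorem for all processes (1.1), and its hypothesis involves only two-dimensional marginals. It follows from Theorem 5, which covers Hermite, Charlier and Appell ranks at once. Theorem 7 is the corresponding non-central theorem. Theorem 8 treats function-indexed empirical processes of every mixing Poisson stream, at every order and without regular variation. It includes the situation of [27], where the standard deviation overestimates the fluctuations.

The method of moments is not available here. Take an infinite source process with $W=1$ and $\mathbb P(Y>y)\sim y^{-\alpha}$, $2<\alpha<5/2$. Its correlation is integrable, yet the third cumulant of $T^{-1/2}\int_0^TX$ diverges. Instead we truncate according to the total time that a *tuple* of Poisson points is jointly active. This time is finite even when each point is active for an infinite time. After truncation the Poisson noise can be replaced by Gaussian noise.

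The replacement adapts the invariance principles of [20, 22]; see [25] for related Poisson estimates. Uniform bounds come from Lemma 2, a higher order analogue for Lévy noise of Pisier's inequality [26], in the spirit of [11]. Wick powers of infinitely divisible fields go back to Surgailis [29], and the continuity of iterated integrals that we use goes back to Avram [2].

## 2. Notation and preliminary results

The lemmas of this section are proved in Section 5.

Put $S=E_0\sqcup E$ and $\bar\mu=\mu_0+\mu$. Extend $M$ to $S$ by setting $M=\eta-\mu$ on $E$, and call it a *noise with control* $\bar\mu$. Extend $U_t$ to $L^2(\bar\mu)$ by $U_th=h\circ\theta_t$ for $h\in L^2(\mu)$, and then to tensor powers. The flow acts on tuples coordinatewise. For $A\subset E$, write
$$A_t=\theta_t^{-1}A,\qquad u_A(t)=\mu(A\cap A_t).$$

A *kernel* of order $q$ is a symmetric element of $L^2(\bar\mu^q)$. By Itô [10], each square integrable functional of $M$ has an orthogonal expansion in multiple integrals,
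$$F=\mathbb EF+\sum_{q\ge1}F^{(q)},\qquad F^{(q)}=I_q(f_q),\qquad \mathbb E[I_q(f)^2]=q!\|f\|^2 .$$
The *rank* of $F$ is the least $q\ge1$ with $f_q\neq0$. Set
$$F^{(\ge k)}=\sum_{q\ge k}F^{(q)},\qquad F(t)=\mathbb EF+\sum_qI_q(U_tf_q),\qquad \mathcal J_T(F)=\int_0^TF(t)\,dt .$$
If $F=\phi(X(0))$, then $F(t)=\phi(X(t))$.

Let $D_z$ be the Malliavin derivative for $z\in E_0$, and the increment caused by adding the point $z$ to $\eta$ for $z\in E$. When $D^kF$ is square integrable [15, 28],
$$D^k_{\mathbf z}F=\sum_{q\ge k}\frac{q!}{(q-k)!}\,I_{q-k}(f_q(\mathbf z,\cdot)). \tag{2.1}$$

Let $K_0$ be the span of $g_1,\dots,g_d$, let $K_1=\{\psi\circ\kappa\in L^2(\mu):\psi(0)=0\}$, and let $K=K_0\oplus K_1$. The kernels of $\phi(X(0))$ lie in $K^{\otimes q}$, because $X(0)$ is a function of $\int g\,dM$ and of the Poisson process $\eta\circ\kappa^{-1}$ on $\mathbb R^d\setminus\{0\}$. With $P$ denoting orthogonal projection, define
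$$r(t)=\|P_{K_0}U_tP_{K_0}\|,\qquad \rho(t)=\|P_KU_tP_K\|. \tag{2.2}$$

The number $\rho(t)$ depends only on the Lévy triplet of $(X(0),X(t))$. Chang and Chen [6] identify it as the maximal correlation of the associated pair of Lévy processes. For $d=1$ and Gaussian or Poisson marginals, $K$ is one-dimensional. Then $\rho$ is the absolute value of the ordinary correlation, and the rank is the Hermite or Charlier rank.

Call a kernel *admissible* if it lies in $(K_0\oplus L^2(\mu))^{\otimes q}$, and call $F$ admissible if its kernels are. For $0\le b\le q$ and $\mathbf x\in E^b$, put
$$|f|_b(\mathbf x)=\|f(\mathbf x,\cdot)\|_{L^2(\mu_0^{q-b})},\qquad\text{so that}\qquad \|f\|^2=\sum_b\binom qb\big\||f|_b\big\|^2 .$$
For admissible $f,f'$ of order $q$, with $0^0=1$,
$$\big|\langle U_sf(\mathbf x,\cdot),U_tf'(\mathbf x,\cdot)\rangle_{L^2(\mu_0^{q-b})}\big|\le r(t-s)^{q-b}\,|f|_b(\theta_s\mathbf x)\,|f'|_b(\theta_t\mathbf x). \tag{2.3}$$
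Inserting absolute values in the series for the asymptotic variance gives
$$R(f)=\sum_{b=0}^q\binom qb\int_{\mathbb R}r(t)^{q-b}\big\langle|f|_b,|f|_b\circ\theta_t\big\rangle\,dt,\qquad \|F\|_*^2=\sum_{q\ge1}q!\,R(f_q).$$
By (2.3),
$$\int|\operatorname{cov}(F,F(t))|\,dt\le\|F\|_*^2,\qquad \operatorname{var}\mathcal J_T(F)\le T\|F\|_*^2 . \tag{2.4}$$
If $f\in K^{\otimes q}$, then $|f|_b\in K_1^{\otimes b}$, and therefore
$$R(f)\le\|f\|^2\int\rho(t)^q\,dt. \tag{2.5}$$

The first lemma compares $I_q$ with the multiple integral $\hat I_q$ of a Gaussian white noise on the whole of $(S,\bar\mu)$. Put
$$L(f)=\sum_{j=1}^q\int_{E^j}\|f(\mathbf x,\cdot)\|^4_{L^2(\bar\mu^{q-j})}\,\mu^j(d\mathbf x).$$

**Lemma 1.** *For every kernel $f$ of order $q$, $\mathbb E[I_q(f)^4]\le C_q(\|f\|^4+L(f))$. For kernels $f_q$ of orders $q=1,\dots,Q$,*
$$\Big|\mathbb E\,e^{i\sum_qI_q(f_q)}-\mathbb E\,e^{i\sum_q\hat I_q(f_q)}\Big|\le C_Q\sum_q\|f_q\|\,L(f_q)^{1/2}.$$

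Next fix $k\ge1$ and $0<v\le1$. Let $\tilde M_1,\dots,\tilde M_k$ be independent, each the difference of two independent noises with control $(v/k)\bar\mu$. For a kernel $h$ of order $k$, put
$$\mathcal D_v(h)=\int h\,d\tilde M_1\cdots d\tilde M_k .$$
On $E$, the measure $\tilde M_j$ is a Poisson process $\zeta_j$ of intensity $(2v/k)\mu$ with independent random signs. Given $\zeta=(\zeta_j)$, the variable $\mathcal D_v(h)$ is thus a polynomial of degree $k$ in Gaussian variables and signs, and
$$\mathbb E[\mathcal D_v(h)^2\mid\zeta]=\sum_{b=0}^k\int|h|_b^2\,d\omega_b,\qquad \omega_b=(2v/k)^{k-b}\sum_{|J|=b}\ \bigotimes_{j\in J}\zeta_j . \tag{2.6}$$
Note that $\mathbb E\,\omega_b=\binom kb(2v/k)^k\mu^b$.

Let $M''$ be a further independent noise, with control $(1-v)\bar\mu$ and multiple integrals $I''$. Define the random kernel
$$G_vF(\mathbf z)=\sum_{q\ge k}\binom qkI''_{q-k}(f_q(\mathbf z,\cdot)),\qquad \mathbf z\in S^k .$$
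It exists for every square integrable $F$, since
$$k!\,v^k\,\mathbb E\|G_vF\|^2=\sum_{q\ge k}p_q(v)\|F^{(q)}\|_2^2,\qquad p_q(v)=\binom qkv^k(1-v)^{q-k}. \tag{2.7}$$

**Lemma 2.** (a) *For kernels of order $k$, with $i$ ranging over a countable set,*
$$\mathbb E\sup_i|I_k(h_i)|\le k^k\,\mathbb E\sup_i|\mathcal D_1(h_i)|,\qquad \mathbb E|\mathcal D_1(h)|\le2^k\,\mathbb E|I_k(h)|.$$

(b) *For every countable family of square integrable functionals,*
$$\mathbb E\sup_i|F_i^{(\ge k)}|\le k^{k+1}\int_0^1\mathbb E\sup_i|\mathcal D_v(G_vF_i)|\,\frac{dv}v .$$

This yields maximal inequalities that need no moment beyond the second.

**Lemma 3.** (a) *If $f$ is admissible of order $q$, then $\mathbb E\sup_{t\le T}|\mathcal J_t(I_q(f))|\le C_q\,(TR(f))^{1/2}$.*

(b) *If $f_q\in K^{\otimes q}$ for all $q$, then*
$$\mathbb E\sup_{t\le T}|\mathcal J_t(F^{(\ge k)})|\le C_k\Big(T\int\rho^k\ \sum_{q\ge k}\log^2(q+1)\,\|F^{(q)}\|_2^2\Big)^{1/2}.$$

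## 3. Main results

Let $B$ denote standard Brownian motion.

**Theorem 4.** *Let $k\ge1$ and suppose that $\int\rho(t)^k\,dt<\infty$. Let $F=\phi(X(0))$ be square integrable, of rank at least $k$. Then, as $T\to\infty$,*
$$\frac1{\sqrt T}\int_0^{Tt}\{\phi(X(s))-\mathbb E\phi(X(0))\}\,ds\ \Rightarrow\ \sigma B(t),\qquad \sigma^2=\int_{\mathbb R}\operatorname{cov}(F,F(s))\,ds,$$
*in the sense of finite-dimensional distributions. The convergence holds in $C[0,1]$ if, in addition,*
$$\sum_q\log^2(q+1)\,\|F^{(q)}\|_2^2<\infty. \tag{3.1}$$
*For $F$ of arbitrary rank, the same conclusions hold for $F^{(\ge k)}$.*

**Remark 1.** For Poisson marginals and rank exactly $k$, the condition $\rho\in L^k$ is necessary for $\operatorname{var}\mathcal J_T(F)=O(T)$, since all terms of the covariance are nonnegative. For general marginals some coefficient stronger than the ordinary correlation is needed: see the discrete time counterexample in [14].

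By (2.1), condition (3.1) holds for bounded Lipschitz $\phi$. It also holds for all bounded $\phi$ when $g=0$ and $\mu(\kappa\ne0)<\infty$. For Gaussian sequences, tightness is now known without such a condition [17, 19, 4]. We do not know whether (3.1) can be dropped in general.

Theorem 4 follows from a criterion that is adapted to the functional.

**Theorem 5.** *Let $F$ be centered and admissible, with $\|F\|_*<\infty$. Suppose that there are numbers $k_0,k_1\ge1$ and an increasing sequence $\mathcal A$ of subsets of $E$ of finite measure such that:*

(i) *$r\in L^{k_0}$, and $u_A\in L^{k_1}$ for each $A\in\mathcal A$;*

(ii) *$|f_q|_b$ vanishes outside $\bigcup_{A\in\mathcal A}A^b$, and vanishes identically unless $(q-b)/k_0+b/k_1\ge1$.*

*Then the finite-dimensional distributions of $T^{-1/2}\mathcal J_{Tt}(F)$ converge to those of $\sigma B(t)$, where $\sigma^2=\int\operatorname{cov}(F,F(s))\,ds$. Finitely many such functionals, with the same $k_0,k_1,\mathcal A$, converge jointly to a vector Brownian motion. If the chaos expansion of $F$ is finite, the convergence holds in $C[0,1]$.*

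In a moving average, the memory is carried by small values of $\kappa$. The relevant rank is then the Appell rank, while the chaos rank is usually one. Theorem 5 covers this situation too.

**Corollary 6.** *Let $d=1$, $\bar\kappa=|\kappa|\wedge1$ and $\varrho_j(t)=\langle\bar\kappa^j,\bar\kappa^j\circ\theta_t\rangle$. Let $\phi$ have bounded continuous derivatives of orders $0,\dots,k$, with $\mathbb E\phi^{(j)}(X(0))=0$ for $1\le j<k$. If $r,\varrho_1\in L^k$ and $\varrho_2\in L^1$, then the finite-dimensional convergence in Theorem 4 holds.*

For a Lévy-driven moving average with a square integrable kernel and four moments, the condition $\varrho_2\in L^1$ is automatic.

We turn to long memory. A centered, square integrable, infinitely divisible family of random variables is the value at $v=1$ of a family of jointly Lévy processes, unique in law. For a variable $\xi$ in its linear span, with Lévy process $(\xi_v)$, define the Wick power
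$$\xi^{\diamond k}=k!\int_{0<v_1<\dots<v_k\le1}d\xi_{v_1}\cdots d\xi_{v_k}.$$
Itô's isometry gives
$$\mathbb E[\xi^{\diamond k}\,\xi'^{\diamond k}]=k!\,(\mathbb E[\xi\xi'])^k. \tag{3.2}$$

**Theorem 7.** *Let $\gamma$ be regularly varying with index $-D$, where $0<kD<1$. Suppose that, as $t\to\infty$, $\rho(t)=O(\gamma(t))$ and $\langle h,U_th\rangle/\gamma(t)$ converges for each $h\in K$. Suppose that the linear functionals*
$$\mathcal Y_T(h,t)=\frac{\mathcal J_{Tt}(I_1(h))}{T\gamma(T)^{1/2}},\qquad h\in K,\ t\in[0,1],$$
*converge in finite-dimensional distributions to $\mathcal Y$. Then the $L^2$ limit*
$$\mathcal Z(h^{\otimes k},t)=\lim_{n\to\infty}\Big(\frac nt\Big)^{k-1}\sum_{i=1}^n\Big\{\mathcal Y\Big(h,\frac{it}n\Big)-\mathcal Y\Big(h,\frac{(i-1)t}n\Big)\Big\}^{\diamond k} \tag{3.3}$$
*exists for $t>0$, and extends linearly and continuously to all kernels in $K^{\otimes k}$. For every centered, square integrable $F=\phi(X(0))$ of rank at least $k$,*
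$$\frac{\mathcal J_{Tt}(F)}{T\gamma(T)^{k/2}}\ \Rightarrow\ \mathcal Z(f_k,t)\qquad\text{in }C[0,1].$$

**Remark 2.** Suppose that the marginals are Poisson and that the correlation is regularly varying with index $-D$. If the integrals of $X$, normalized by their standard deviation, converge to fractional Brownian motion, then every function of rank $k<1/D$ has a Hermite limit of order $k$. Indeed, (3.3) is then the same process as in the Gaussian case.

In this range the bivariate laws no longer determine the limit. Take a reversible continuous time Markov chain whose return probability $p(t)$ to some state is regularly varying with index $-D\in(-1,0)$. Let $X$ count the particles at that state in a stationary Poisson system of such chains, with $\mathbb EX(0)=1$. The third cumulant of $\int_0^TX$ is at most $6T(\int_0^Tp)^2=o(T^3p(T)^{3/2})$. By Lyapunov's condition, $\mathcal Y$ is a fractional Brownian motion.

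Since $p$ is convex, there is also an infinite source process with $W=1$ and $\lambda\mathbb P(Y>t)=-p'(t)$. It has the same bivariate laws. Its fluctuations have index $1/(1+D)<1-D/2$, so for this process $\mathcal Y=0$.

When $\mathcal Y=0$, the variance gives the wrong normalization. The next theorem finds the right one for Poisson streams.

**Assumption 2.** There is no Gaussian part. The set $A\subset E$ satisfies $0<\mu(A)<\infty$ and $u_A(t)\to0$ as $t\to\infty$. The class $\mathcal F$ consists of countably many measurable functions $\Phi$ of finite point configurations in $A$, with $|\Phi|\le1$. There is a constant $c_0$ such that, for every probability measure $Q$ and every $0<\varepsilon\le1$, the class is covered by $(c_0/\varepsilon)^{c_0}$ balls of radius $\varepsilon$ in $L^2(Q)$.

Write $F_\Phi=\Phi(\eta|_A)$. With independent copies $\eta_1,\eta_2,\dots$ of $\eta$, set
$$V_k(T)=\int_0^T\!\!\int_0^T\prod_{j=1}^k\eta_j(A_s\cap A_t)\,ds\,dt,\qquad a_k(T)=\mathbb E\big[V_k(T)^{1/2}\big].$$

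**Theorem 8.** *Under Assumption 2, for each $k\ge1$,*
$$\mathbb E\sup_{\Phi\in\mathcal F,\ t\le T}\big|\mathcal J_t(F_\Phi^{(\ge k)})\big|\le C(k,c_0)\,a_k(T). \tag{3.4}$$

(a) *If $\int u_A^k<\infty$, then $T^{-1/2}\mathcal J_{Tt}(F_\Phi^{(\ge k)})$ converges weakly in $\ell^\infty(\mathcal F\times[0,1])$ to a tight centered Gaussian process with covariance*
$$(t\wedge t')\int\operatorname{cov}\big(F_\Phi^{(\ge k)},F_{\Phi'}^{(\ge k)}(s)\big)\,ds .$$

(b) *If $\int u_A^k=\infty$, then $a_k(T)/\sqrt T\to\infty$ and*
$$\mathbb E\sup_{\Phi\in\mathcal F,\ t\le T}\big|\mathcal J_t(F_\Phi^{(\ge k)})-\mathcal J_t(F_\Phi^{(k)})\big|=o(a_k(T)).$$

(c) *The scale is exact: if a kernel $f$ satisfies $f\ge\mathbf 1_{A^k}$, then $\mathbb E|\mathcal J_T(I_k(f))|\ge c_k\,a_k(T)$ with $c_k>0$.*

Part (b) identifies the scale and the leading term. It does not assert a limit law, and no regular variation has been assumed.

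## 4. An application: The empirical process

Let $X$ be any process (1.1) with Poisson marginals of mean $m>0$ and correlation $\rho(t)\to0$. Let $P_m$ be the Poisson distribution function, and put
$$E_T(x)=\frac1T\int_0^T\mathbf 1_{\{X(s)\le x\}}\,ds,\qquad \hat m_T=\frac1T\int_0^TX(s)\,ds .$$
Write $X(t)=\eta(A_t)$. Let $\xi_{q,T}=\mathcal J_T(I_q(\mathbf 1_{A^q}))/(q!\,T)$, which is the time average of a Charlier polynomial of $X$. Thus $\xi_{0,T}=1$ and $\xi_{1,T}=\hat m_T-m$. Define
$$\mathcal R_{k,T}(x)=E_T(x)-\sum_{q=0}^{k-1}\partial_m^qP_m(x)\,\xi_{q,T}.$$

**Corollary 9.** (a) *If $\rho\in L^k$, then $\sqrt T\,\mathcal R_{k,T}$ converges weakly, in the supremum norm, to a centered Gaussian process $\mathbb G_k$ with covariance*
$$\sum_{q\ge k}\frac{m^q}{q!}\,\partial_m^qP_m(x)\,\partial_m^qP_m(y)\int\rho^q .$$

(b) *If $\rho\notin L^k$, then $\sqrt T\,\mathbb E|\xi_{k,T}|\to\infty$ and $\mathbb E\|\mathcal R_{k+1,T}\|_\infty=o(\mathbb E|\xi_{k,T}|)$.*

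(c) *If $\rho\in L^2$, then $\sqrt T\,(E_T-P_{\hat m_T})\Rightarrow\mathbb G_2$ in the supremum norm.*

**Remark 3.** For the infinite source process with $W=1$ and session tail index $\alpha\in(1,2)$, it is shown in [27] that $E_T$ converges at a rate of index $1-1/\alpha<1/2$. Part (c) shows that fitting the mean restores the rate $\sqrt T$ and a Gaussian limit when $\alpha>3/2$. For every $\alpha>1$, subtracting finitely many Charlier terms has the same effect.

**Remark 4.** In the general setting of [27], $\phi$ depends on the path of $X$ over a window $[0,h]$. Let $A$ be the set of sessions that meet the window, and let $a(T)$ satisfy $T\,\mathbb P(Y>a(T))\to1$. Splitting the sessions at length $a(T)$ gives
$$a_1(T)\le\big(\lambda T\,\mathbb E[(Y+h)^2;Y\le a(T)]\big)^{1/2}+\lambda T\,\mathbb E[Y+h;Y>a(T)]=O(a(T)).$$
By Theorem 8(b), the centered empirical process of [27] is uniformly within $o(a(T))$, in mean, of a single Poisson integral. That integral carries the stable limit.

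## 5. Proofs

We use three standard facts.

- **(H)** A polynomial $Z$ of degree $k$ in independent Gaussian variables and random signs satisfies $\|Z\|_p\le(p-1)^{k/2}\|Z\|_2$ for $p\ge2$. Consequently $\|Z\|_2\le3^k\|Z\|_1$.
- **(C)** Let $p\ge2$, and let $\|Z_a-Z_{a'}\|_p\le d(a,a')$ on a countable pseudometric space with covering numbers $N(\varepsilon)$. Then $\mathbb E\sup|Z_a-Z_{a'}|\le C\int_0^{\mathrm{diam}}N(\varepsilon)^{1/p}d\varepsilon$ ([16], Theorem 11.1).
- **(N)** Let $f_{q,T}$, $q\le Q$, be kernels with convergent norms whose contractions $f_{q,T}\otimes_pf_{q,T}$, $1\le p<q$, tend to zero in norm. Then the variables $\hat I_q(f_{q,T})$ converge jointly to independent centered normal variables [23, 24].

**Proof of Lemma 1.** Take finitely many disjoint cells $B_i$, each contained in $E_0$ or in $E$, with masses $m_i\in(0,1]$. Replace $f$ by its average on each product of distinct cells, and by zero elsewhere. By Jensen's inequality this increases neither $\|f\|$ nor $L(f)$. Such approximations converge to $f$ in $L^2$ along a suitable sequence, because $\bar\mu$ is nonatomic.

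We may therefore assume that $I_q(f)=\sum_{|I|=q}c_IZ_I$, where $Z_i=M(B_i)$. Here $Z_I$ and $m_I$ denote products over $I$. Let $\mathcal P=\{i:B_i\subset E\}$. Even if some $Z_i$ are replaced by centered Gaussian variables of the same variance, we have
$$\mathbb EZ_i^2=m_i,\qquad \mathbb EZ_i^4\le3m_i^2+m_i\mathbf 1_{\{i\in\mathcal P\}},\qquad \mathbb E|Z_i|^3\le2m_i .$$
Subtract an independent copy from each $Z_i$, insert random signs, and apply (H) conditionally. This gives
$$\begin{aligned}\mathbb E\Big(\sum_Ic_IZ_I\Big)^4&\le C\sum_{I,J}c_I^2c_J^2\,m_Im_J\prod_{i\in I\cap J\cap\mathcal P}(1+m_i^{-1})\\&=C\sum_{H\subset\mathcal P}m_H\Big(\sum_{I\supset H}c_I^2\,m_{I\setminus H}\Big)^2 .\end{aligned} \tag{5.1}$$
The term $H=\emptyset$ is a multiple of $\|f\|^4$. The terms with $|H|=j$ add up to a multiple of the $j$th term of $L(f)$. This proves the first claim.

Now replace the $Z_i$, $i\in\mathcal P$, by Gaussian variables, one at a time. Let $\partial_{i,q}$ be the coefficient of $Z_i$ in the form of degree $q$ at the moment of replacement. It is independent of $Z_i$. By Taylor's formula and the Cauchy–Schwarz inequality, the total error is at most
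$$C\sum_q\sum_{i\in\mathcal P}m_i\,\mathbb E|\partial_{i,q}|^3\le C\sum_q\Big(\sum_{i\in\mathcal P}m_i\,\mathbb E\partial_{i,q}^2\Big)^{1/2}\Big(\sum_{i\in\mathcal P}m_i\,\mathbb E\partial_{i,q}^4\Big)^{1/2}.$$
The first inner sum is at most $C\|f_q\|^2$. For the second, apply (5.1) to $\partial_{i,q}$, multiply by $m_i$, and sum over $i$. Only the terms of (5.1) with $H\neq\emptyset$ appear, each at most $q$ times. Hence the second sum is at most $CL(f_q)$. ∎

**Proof of Lemma 2.** Realize $M$ as $\bar M(\cdot\times[0,1])$, where $\bar M$ is a noise on $S\times[0,1]$ with control $\bar\mu\times\mathrm{Leb}$. Conditioning a multiple $\bar M$-integral on $M$ averages its integrand over the coordinates in $[0,1]$.

(a) Let $M_j=\bar M(\cdot\times((j-1)/k,j/k])$, and take $\tilde M_j=M_j-M_j^*$ with independent copies $M_j^*$. Integrating out the copies and then conditioning on $M$ gives
$$\mathbb E[\mathcal D_1(h)\mid M]=k^{-k}I_k(h).$$
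Jensen's inequality gives the first bound.

For $J\subset\{1,\dots,k\}$, let $I_k^J(h)$ be obtained from $I_k(h)$ by replacing $M_j$ with $M_j^*$ for $j\in J$. It has the law of $I_k(h)$. Expand $\sum_J(-1)^{|J|}I_k^J(h)$ multilinearly. Every term that omits an index $j$ cancels, and what remains is $k!\,\mathcal D_1(h)$. This gives the second bound.

(b) Let $M'=\bar M(\cdot\times[0,v])$, with multiple integrals $I'$, and let $M''=M-M'$. The variable $I_k'(G_vF)$ is obtained from the expansion of $F$ by restricting each integrand to the set where exactly $k$ coordinates lie in $[0,v]$. Hence
$$\mathbb E[I_k'(G_vF)\mid M]=\sum_{q\ge k}p_q(v)F^{(q)} .$$
The beta integral gives $k\int_0^1p_q(v)\,dv/v=1$ for every $q\ge k$. Consequently, in $L^2$,
$$F^{(\ge k)}=\lim_{\varepsilon\downarrow0}\ k\int_\varepsilon^1\mathbb E[I_k'(G_vF)\mid M]\,\frac{dv}v .$$
Take the maximum over a finite subfamily and use Jensen's inequality. Then apply (a) to $M'$, conditionally on $M''$. Monotone convergence extends the bound to countable families. ∎

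**Proof of Lemma 3.** Let $f^s$, $0\le s\le T$, be a measurable family of admissible kernels of order $k$ with $\int_0^T\|f^s\|^2ds<\infty$. For rational $t\le T$ put $Z_t=\mathcal D_v(\int_0^tU_sf^s\,ds)$. Define
$$V(t)=\sum_{b=0}^k\int_0^t\!\int_0^Tr(s-s')^{k-b}\int(|f^s|_b\circ\theta_s)\,(|f^{s'}|_b\circ\theta_{s'})\,d\omega_b\,ds'\,ds .$$
By (2.3) and (2.6), $\mathbb E[(Z_t-Z_{t'})^2\mid\zeta]\le|V(t)-V(t')|$. The pseudometric $|V(t)-V(t')|^{1/2}$ has covering numbers at most $1+V(T)/\varepsilon^2$. Apply (H) and (C) with $p=4$, conditionally on $\zeta$, to get
$$\mathbb E\sup_t|Z_t|\le C_k\,(\mathbb EV(T))^{1/2}. \tag{5.2}$$

For (a), take $k=q$, $v=1$ and $f^s=f$. Then $\mathbb EV(T)\le C\,TR(f)$, and Lemma 2(a) applies.

For (b), suppose that $f^s\in K^{\otimes k}$. Then $|f^s|_b\in K_1^{\otimes b}$, so
$$\mathbb EV(T)\le(2v)^k\int_0^T\!\!\int_0^T\rho(s-s')^k\|f^s\|\,\|f^{s'}\|\,ds\,ds'\le(2v)^k\int\rho^k\int_0^T\|f^s\|^2ds .$$
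Now $G_v\mathcal J_t(F)=\int_0^tU_sf^s\,ds$, where $f^s=U_{-s}G_v(F(s))$. This is a function of $M''$ with values in $K^{\otimes k}$, and $\mathbb E\|f^s\|^2=\mathbb E\|G_vF\|^2$. Apply (5.2) given $M''$, and then Lemma 2(b) and (2.7). We obtain
$$\mathbb E\sup_{t\le T}|\mathcal J_t(F^{(\ge k)})|\le C_k\Big(T\int\rho^k\Big)^{1/2}\int_0^1\Big(\sum_qp_q(v)\|F^{(q)}\|_2^2\Big)^{1/2}\frac{dv}v .$$
Since $\int_0^1dv/(v\log^2(e/v))=1$, the Cauchy–Schwarz inequality reduces (b) to the bound
$$k\int_0^1p_q(v)\log^2(e/v)\,\frac{dv}v\le C\log^2(q+1).$$
The function $kp_q(v)/v$ is the density of the $k$th smallest of $q$ uniform variables. That variable is at most $v$ with probability at most $qv$, and the bound follows. ∎

**Proof of Theorem 5.** For $A\in\mathcal A$, the function $w=r^{k_0}+u_A^{k_1}$ is bounded and integrable. Splitting at a large fixed lag and using Hölder's inequality gives
$$\int_{-T}^Tw^\beta=o(T^{1-\beta}),\qquad0<\beta<1. \tag{5.3}$$

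*Step 1: truncation.* For a pair $(q,b)$ allowed by (ii), with $b\ge1$, define
$$N_{q,b}(\mathbf x)=\int_{\mathbb R}r(t)^{q-b}\,\mathbf 1_{A^b}(\theta_t\mathbf x)\,dt .$$
This function is finite almost everywhere on $A^b$, because
$$\int_{A^b}N_{q,b}\,d\mu^b=\int r^{q-b}u_A^b\le\int w^{(q-b)/k_0+b/k_1}<\infty .$$

Discard the kernels of order above $Q$. For $b\ge1$, multiply the part of $f_q$ with $b$ coordinates in $E$ by the indicator that those coordinates belong to
$$\{\mathbf x\in A^b:\ |f_q|_b(\mathbf x)\le n,\ N_{q,b}(\mathbf x)\le n\}.$$
This preserves symmetry and admissibility. By dominated convergence, the error is arbitrarily small in $\|\cdot\|_*$ when $Q$, then $A$, then $n$ are chosen large.

By (2.4), it suffices to prove finite-dimensional convergence for truncated functionals, using the same $Q,A,n$ for all of them. A linear combination of their normalized integrals, at finitely many times in $[0,1]$, equals $\sum_{q\le Q}I_q(f_{q,T})$. Here
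$$f_{q,T}=T^{-1/2}\int_0^TU_sf^s\,ds,\qquad |f^s|_b\le C\,\mathbf 1_{A^b\cap\{N_{q,b}\le n\}}\quad(b\ge1),$$
and $f^s$ is a step function of $s/T$ whose values are admissible kernels satisfying (ii). Since all covariances are integrable, each $\|f_{q,T}\|$ converges. The total limiting variance is the one given by the asserted Brownian limit. In view of Lemma 1 and (N), it remains to show that $L(f_{q,T})$ and the contractions tend to zero.

*Step 2: $L(f_{q,T})\to0$.* For $b\ge1$, (2.3) gives
$$|f_{q,T}|_b^2(\mathbf x)\le\frac CT\int_0^T|f^s|_b(\theta_s\mathbf x)\,N_{q,b}(\theta_s\mathbf x)\,ds\le\frac CT\int_0^T\mathbf 1_{A^b}(\theta_s\mathbf x)\,ds .$$
Integrate out $b-j$ coordinates and sum over $b\ge j$. For $j\ge1$ and $\mathbf x\in E^j$, this yields
$$\|f_{q,T}(\mathbf x,\cdot)\|^2\le\frac CT\int_0^T\mathbf 1_{A^j}(\theta_s\mathbf x)\,ds .$$
Squaring and integrating,
$$L(f_{q,T})\le\frac CT\int_{-T}^Tu_A(t)\,dt. \tag{5.4}$$
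The right side is bounded over $T>0$, and it tends to zero by (i).

*Step 3: contractions.* This step extends the Gaussian computation; compare [21]. Fix $1\le p<q$ and read indices modulo 4. Then $\|f_{q,T}\otimes_pf_{q,T}\|^2=T^{-2}\int_{[0,T]^4}\Gamma$, where
$$\Gamma(t_1,\dots,t_4)=\int\prod_{i=1}^4(U_{t_i}f^{t_i})(\mathbf z_i,\mathbf z_{i+1})\,d\bar\mu^{2q},\qquad\mathbf z_1,\mathbf z_3\in S^p,\quad\mathbf z_2,\mathbf z_4\in S^{q-p}.$$
Split the integral according to which coordinates lie in $E_0$. Suppose that $\mathbf z_i$ has $a_i$ coordinates in $E_0$ and $b_i$ in $E$, and put $e_i=a_i/k_0+b_i/k_1>0$. By (ii), only patterns with $e_i+e_{i+1}\ge1$ for all $i$ contribute.

Fix the coordinates in $E$. The remaining integral is the trace of a product of four Hilbert–Schmidt operators $B_i$. They satisfy $B_i=P_i^{\otimes a_i}B_iP_i^{\otimes a_{i+1}}$, where $P_i$ projects onto $U_{t_i}K_0$. Since $\|P_{i-1}P_i\|=r(t_i-t_{i-1})$, the trace is bounded in absolute value by
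$$\prod_i\|B_i\|_{HS}\;r(t_i-t_{i-1})^{a_i}.$$
The norm $\|B_i\|_{HS}$ is bounded, and it vanishes unless the $E$-coordinates of $\mathbf z_i$ and $\mathbf z_{i+1}$ lie in $A_{t_i}$. After integration over these coordinates, the pattern contributes at most
$$C\prod_i(r^{a_i}u_A^{b_i})(t_i-t_{i-1})\le C\prod_iw(t_i-t_{i-1})^{e_i}.$$

We have $\min(e_1,e_3)+\min(e_2,e_4)\ge1$, and both minima are positive. Since $w$ is bounded, we may lower the exponents to $\beta,1-\beta,\beta,1-\beta$ for some $\beta\in(0,1)$. By Hölder's inequality, the two factors containing $t_1$ integrate to at most $\int w$. The contribution to the squared contraction is therefore at most
$$\frac CT\int_{-T}^Tw^\beta\int_{-T}^Tw^{1-\beta},$$
which tends to zero by (5.3). This proves finite-dimensional convergence.

*Step 4: tightness.* For truncated $F$, Lemma 1, (2.4) and (5.4) give $\mathbb E[\mathcal J_T(F)^4]\le CT^2$ for all $T>0$. Kolmogorov's criterion gives tightness. If $F$ has a finite expansion, Lemma 3(a) shows that the normalized truncation error has small expected supremum, uniformly in $T$. ∎

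**Proof of Theorem 4.** Apply Theorem 5 to $F^{(\ge k)}$, with $k_0=k_1=k$ and the sets $A=\{|\kappa|>1/n\}$, $n\ge1$. We have $r\le\rho$. Since $\mathbf 1_A\in K_1$, we also have $u_A\le\mu(A)\rho$. Condition (ii) holds because $f_q\in K^{\otimes q}$, and (2.5) gives $\|F^{(\ge k)}\|_*^2\le\|F\|_2^2\int\rho^k$.

Theorem 5 also gives convergence in $C[0,1]$ for each $\sum_{q=k}^QF^{(q)}$. Under (3.1), Lemma 3(b) makes the rest of the expansion uniformly small as $Q\to\infty$. ∎

**Proof of Corollary 6.** We apply Theorem 5 to $F=\phi(X(0))-\mathbb E\phi(X(0))$, with $k_0=k$, $k_1=1$ and $A=\{|\kappa|>1/n\}$. Condition (i) holds because $u_A\le n^4\varrho_2$.

Let $\psi(y)=\mathbb E\phi(X(0)+y)$, and let $\Delta_y$ be the difference operator with step $y$. For $q<k$, (2.1) gives
$$q!\,|f_q|_b(\mathbf x)=\|g\|^{q-b}\,\big|\Delta_{\kappa(x_1)}\cdots\Delta_{\kappa(x_b)}\psi^{(q-b)}(0)\big| .$$
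This vanishes for $b=0$, so (ii) holds. For $b\ge1$, the relation $\psi^{(q)}(0)=0$ and the bounds on the derivatives show that it is at most $C\sum_i\bar\kappa(x_i)\prod_l\bar\kappa(x_l)$.

On nonnegative functions $e\in L^2(\mu^b)$, the quantity
$$\Big(\int\langle e,e\circ\theta_t\rangle\,dt\Big)^{1/2}=\lim_{T\to\infty}T^{-1/2}\Big\|\int_0^Te\circ\theta_t\,dt\Big\|$$
is monotone and subadditive. Using $r\le1$, we get $R(f_q)\le C\sum_{b=1}^q\int\varrho_2\,\varrho_1^{b-1}<\infty$.

For the orders $q\ge k$, define, for $b\le k$ and $\mathbf x\in E^b$,
$$e_b(\mathbf x)^2=\sum_{q\ge k}q!\,\|f_q(\mathbf x,\cdot)\|^2_{L^2(E_0^{k-b}\times S^{q-k})}.$$
By (2.1), $e_b^2\le\mathbb E|D^kF|_b^2\le C(\bar\kappa^{\otimes b})^2$. The integrand of $R(f_q)$ is a sum over the assignments of the $q$ variables to $E_0$ or $E$. Bound by one the factors $r$ attached to the last $q-k$ variables. Then apply the Cauchy–Schwarz inequality in those variables and in $q$. This gives
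$$\sum_{q\ge k}q!\,R(f_q)\le\sum_{b=0}^k\binom kb\int r^{k-b}\langle e_b,e_b\circ\theta_t\rangle\,dt\le C\int(r+\varrho_1)^k<\infty .$$
Hence $\|F\|_*<\infty$. ∎

**Proof of Theorem 7.** For centered $F$ of rank at least $k$ with kernels in $K^{\otimes q}$, Karamata's theorem gives, for large $T$,
$$\mathbb E[\mathcal J_T(F)^2]\le\|F\|_2^2\,T\int_{-T}^T\rho^k\le C\|F\|_2^2\,T^2\gamma(T)^k. \tag{5.5}$$
For rank greater than $k$, the same computation gives $o(T^2\gamma(T)^k)$. By (5.5) and Potter's bounds, the normalized increment over an interval of length $t\le1$ has second moment at most $Ct^{1+\varepsilon}$, for some $\varepsilon>0$. This gives tightness. It remains to find the finite-dimensional limit for $F=I_k(f)$.

*Step 1: the limit exists.* The family $\mathcal Y$ is infinitely divisible. It is centered and square integrable, because each $\mathcal Y_T(h,t)$ is bounded in $L^2$. Each $\mathcal Y(h,\cdot)$ has stationary increments and is self-similar with index $1-D/2$. Its increments over intervals $I$ and $J$ thus have covariance $\int_I\int_Jc_\infty$, where $c_\infty(s,s')$ is a multiple of $|s-s'|^{-D}$.

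Fix $t$, and divide $[0,t]$ into $n$ equal intervals. Let $\mathsf A_n$ and $\mathsf A_n'$ average a function on $[0,t]^2$ over these intervals, in the first and second variable respectively. They are contractions of $L^k$ and converge strongly to the identity. By (3.2), the $n$th and $n'$th sums in (3.3) have covariance $k!\iint(\mathsf A_n\mathsf A'_{n'}c_\infty)^k$. Since $c_\infty\in L^k$, this converges as $n,n'\to\infty$. So the sums are Cauchy in $L^2$.

*Step 2: block approximation.* For $h\in K$, put $y_s=\gamma(T)^{-1/2}U_{Ts}h$ and $c_T(s,s')=\langle y_s,y_{s'}\rangle$. The normalized integral of $I_k(h^{\otimes k})$ has kernel $\int_0^ty_s^{\otimes k}ds$. Summing over the $n$ intervals,
$$\Big\|\int_0^ty_s^{\otimes k}ds-\sum_I|I|^{1-k}\Big(\int_Iy_s\,ds\Big)^{\otimes k}\Big\|^2=\iint\big\{c_T^k-2(\mathsf A_nc_T)^k+(\mathsf A_n\mathsf A_n'c_T)^k\big\}. \tag{5.6}$$
The functions $c_T$ converge in $L^k$ to a multiple of $|s-s'|^{-D}$. Indeed, Potter's bounds dominate them outside a strip $|s-s'|\le t_0/T$, and the strip contributes $O(1/(T\gamma(T)^k))$. Hence (5.6) tends to zero as $T\to\infty$ and then $n\to\infty$.

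*Step 3: passage to the limit.* In the realization used for Lemma 2, $I_k(y^{\otimes k})=I_1(y)^{\diamond k}$, with Lévy process $v\mapsto\int_{S\times[0,v]}y\,d\bar M$. The multiple integral of the block kernel in (5.6) is therefore the $n$th sum in (3.3), formed from $\mathcal Y_T$.

If infinitely divisible vectors converge in law, their Lévy processes converge in the Skorohod topology ([12], Corollary VII.3.6). Here these processes are martingales bounded in $L^2$, so they are predictably uniformly tight. For such integrators, joint convergence with the integrands implies joint convergence with the stochastic integrals ([12], Theorem VI.6.22). By induction, all iterated integrals converge jointly. The limit has no fixed jump at $v=1$, so the Wick powers converge.

With Steps 1 and 2, this proves the theorem for $f=\sum_ic_ih_i^{\otimes k}$. By Fatou's lemma and (5.5), the limit has second moment at most $C\|f\|^2$. Thus $\mathcal Z(f,t)$ is well defined and continuous in $f$. Such $f$ are dense among the kernels in $K^{\otimes k}$, and (5.5) completes the proof. ∎

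**Proof of Theorem 8.** We first note a law of large numbers. Let $\xi$ be an integrable function of the restrictions to $A$ of finitely many independent Poisson processes, with intensities proportional to $\mu$. Then
$$\frac1T\int_0^T\xi(s)\,ds\to\mathbb E\xi\quad\text{in }L^1. \tag{5.7}$$
Indeed, deleting the points in $A\cap A_s$ makes $\xi(0)$ and $\xi(s)$ independent, and changes nothing with probability $1-O(u_A(s))$. For bounded $\xi$ the covariance therefore tends to zero. Truncation gives the general case.

*Step 1: a conditional bound.* Fix $v$, and let $\eta''$ be the Poisson process underlying $M''$, realized as a thinning of $\eta$. By (2.1),
$$G_v(F_\Phi(s))(\mathbf x)=\frac1{k!}\,\mathbb E[D^k_{\mathbf x}F_\Phi(s)\mid\eta''].$$
Let $Q_{s,\mathbf x}$ be the conditional law, given $\eta''$, of the configuration $\theta_s(\eta+\sum_{j\in J}\delta_{x_j})|_A$, where $J$ is a uniformly chosen subset of $\{1,\dots,k\}$. For every bounded $\Phi$,
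$$|G_v(F_\Phi(s))(\mathbf x)|\le2^k\,\mathbf 1_{A_s^k}(\mathbf x)\int|\Phi|\,dQ_{s,\mathbf x}.$$

Below, sums over $\mathbf x$ run over the points of $\zeta_1\times\dots\times\zeta_k$. Put
$$\ell(\mathbf x)=\int_0^T\mathbf 1_{A_s^k}(\mathbf x)\,ds,\qquad V=\sum_{\mathbf x}\ell(\mathbf x)^2=\int_0^T\!\!\int_0^T\prod_j\zeta_j(A_s\cap A_t)\,ds\,dt .$$
The measure $\nu(ds,\cdot)=\sum_{\mathbf x}\ell(\mathbf x)\mathbf 1_{A_s^k}(\mathbf x)\,Q_{s,\mathbf x}(\cdot)\,ds$, with $s\in[0,T]$, has total mass $V$.

For $a=(\Phi,t)$ with rational $t\le T$, let $Z_a=\mathcal D_v(G_v\mathcal J_t(F_\Phi))$. By (2.6) and the Cauchy–Schwarz inequality,
$$\mathbb E[(Z_a-Z_{a'})^2\mid\zeta,\eta'']\le4^kd(a,a')^2,\qquad d(a,a')=\|\mathbf 1_{[0,t]}\otimes\Phi-\mathbf 1_{[0,t']}\otimes\Phi'\|_{L^2(\nu)}.$$
By Assumption 2, the index set is covered by $C\varepsilon^{-c_0-2}$ balls of $d$-radius $\varepsilon V^{1/2}$. The covering numbers of the family of differences $Z_a-Z_{a'}$ thus have exponent $2(c_0+2)$. Apply (H) and (C) with $p=4(c_0+2)$ to the differences with $d^2\le\Delta$. For every $\Delta$ measurable with respect to $(\zeta,\eta'')$, we get
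$$\mathbb E\Big[\sup_{d(a,a')^2\le\Delta}|Z_a-Z_{a'}|\ \Big|\ \zeta,\eta''\Big]\le C\,(V\Delta)^{1/4}. \tag{5.8}$$

*Step 2: proof of (3.4) and (c).* Since $d^2\le4V$ and $Z_{(\Phi,0)}=0$, (5.8) gives $\mathbb E\sup_a|Z_a|\le C\,\mathbb EV^{1/2}$. Realize $\zeta_j$ by keeping each point of the sum of two copies of $\eta$ with probability $v/k$. Jensen's inequality and the subadditivity of the square root give
$$\mathbb EV^{1/2}\le2^kv^{k/2}a_k(T). \tag{5.9}$$
Lemma 2(b) now proves (3.4).

For (c), take $v=1$ and $h=\int_0^TU_sf\,ds\ge\ell$. Lemma 2(a) and (H) give $\mathbb E|I_k(h)|\ge6^{-k}\,\mathbb EV^{1/2}$. Each $\eta_j$ can be dominated by a sum of $k$ independent copies of $\zeta_j$. Subadditivity then gives $a_k(T)\le k^k\,\mathbb EV^{1/2}$, and (c) follows.

*Step 3: proof of (b).* Let $\xi=\int_0^n\prod_{j\le k}\eta_j(A\cap A_t)\,dt$. Then $V_k(T)\ge\int_0^{T-n}\xi(s)\,ds$. By (5.7), $\liminf a_k(T)^2/T\ge\int_0^nu_A^k$ for every $n$. Hence $a_k(T)/\sqrt T\to\infty$.

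Next apply Jensen's inequality to $\eta_{k+1}$, and split the double integral at $|s-t|=n$:
$$a_{k+1}(T)\le\big(2nT\mu(A)^{k+1}\big)^{1/2}+\Big(\sup_{|t|>n}u_A(t)\Big)^{1/2}a_k(T).$$
Thus $a_{k+1}(T)=o(a_k(T))$. Inequality (3.4) at order $k+1$ proves (b).

*Step 4: proof of (a).* By (2.1), the kernels of $F_\Phi$ satisfy $|f_q|\le2^q\mathbf 1_{A^q}/q!$. Hence
$$\|F_\Phi^{(\ge k)}\|_*^2\le\sum_{q\ge k}\frac{4^q}{q!}\int u_A^q<\infty,$$
and Theorem 5 gives the finite-dimensional limit. By [32], Theorems 1.5.4 and 1.5.6, it remains to find finite partitions of $\mathcal F\times[0,1]$ on whose cells the oscillation is asymptotically arbitrarily small.

Let $\tau(\mathbf x)=\int_{\mathbb R}\mathbf 1_{A_s^k}(\mathbf x)\,ds\ge\ell(\mathbf x)$. This function is invariant under the flow. Define the stationary random measures
$$\Lambda_s=\sum_{\mathbf x}\tau(\mathbf x)\,\mathbf 1_{A_s^k}(\mathbf x)\,Q_{s,\mathbf x}.$$
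Their mean is $(2v/k)^k\Lambda$, where $\Lambda$ does not depend on $v$ and has total mass $\int u_A^k<\infty$.

We use a theorem of van Handel [33]. If a countable, uniformly bounded class on a standard Borel space is totally bounded in $L^1$ of every probability measure, then its $L^1$ bracketing numbers are finite for every probability measure. Given $\delta>0$, we can therefore partition $\mathcal F$ into finitely many cells so that, on the $i$th cell,
$$(\Phi-\Phi')^2\le\chi_i,\qquad\text{with }\chi_i\text{ bounded and }\Lambda(\chi_i)\le\delta .$$
Partition $[0,1]$ into finitely many intervals $I$ of length at most $\delta$. On each product cell, with time rescaled by $T$,
$$d^2\le\Delta:=\max_i\int_0^T\Lambda_s(\chi_i)\,ds+\max_I\int_{TI}\Lambda_s(1)\,ds .$$
By (5.7), $\limsup\mathbb E\Delta/T\le C\delta v^k$. Also $\mathbb EV\le Cv^kT$.

By (5.8), the expected maximal oscillation of $T^{-1/2}Z_a$ over the cells has upper limit at most $C\delta^{1/4}v^{k/2}$. For every $T$ it is at most $Cv^{k/2}$. Apply Lemma 2(b) to the differences within cells, and use Fatou's lemma in $v$. The expected maximal oscillation of the normalized empirical process then has upper limit at most $C\delta^{1/4}$, as required. ∎

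**Proof of Corollary 9.** The indicators $\mathbf 1_{\{\eta(A)\le x\}}$ satisfy Assumption 2, with $u_A=m\rho$. By (2.1), their kernels are $\partial_m^qP_m(x)\mathbf 1_{A^q}/q!$. Parts (a) and (b) follow from Theorem 8.

For (c), the derivative $\partial_m^2P_m(x)$ is bounded uniformly in $m$ and $x$. Taylor's formula gives
$$\|E_T-P_{\hat m_T}-\mathcal R_{2,T}\|_\infty\le C(\hat m_T-m)^2 .$$
By (5.3) with $w=\rho^2$, we have $\mathbb E(\hat m_T-m)^2\le mT^{-1}\int_{-T}^T\rho=o(T^{-1/2})$. Part (a) with $k=2$ completes the proof. ∎
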